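\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\grade}{\mathsf{grade}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\Gid}{\mathsf{Gid}}
\DeclareMathOperator{\Gdim}{\mathsf{Gdim}}
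\DeclareMathOperator{\CIdim}{\mathsf{CIdim}}
\DeclareMathOperator{\CIup}{\mathsf{CI^*dim}}
\DeclareMathOperator{\CMdim}{\mathsf{CMdim}}
\DeclareMathOperator{\vpd}{\mathsf{vpd}}
\DeclareMathOperator{\CIHomid}{\mathsf{CI_{Hom}id}}
\DeclareMathOperator{\CMHomid}{\mathsf{CM_{Hom}id}}
\DeclareMathOperator{\CMid}{\mathsf{CMid}}
\DeclareMathOperator{\ch}{\mathsf{ch}}
\DeclareMathOperator{\CH}{\mathsf{Ch}}
\DeclareMathOperator{\coCH}{\mathsf{coCh}}
\newcommand{\Lsf}{\mathsf{L}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}

\title[Homological dimensions of direct sums]{Complete intersection and Cohen-Macaulay dimensions of direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
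\subjclass[2020]{13D05, 13D10, 13H10}

\begin{document}
\begin{abstract}
We show that the direct sum of two modules of complete intersection dimension zero can have infinite complete intersection dimension, even over an artinian Gorenstein ring. This settles the two-out-of-three problem for this dimension in the negative. The same construction gives a module of finite complete intersection dimension and infinite virtual projective dimension, and shows that finiteness of the latter does not localize. Finiteness of Cohen-Macaulay dimension and of Cohen-Macaulay Hom injective dimension is not preserved by direct sums either. On the other hand, we prove that a finite Cohen-Macaulay Hom injective dimension always equals the Chouinard invariant, which answers a question of Hrbek and Le Gros.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Projective dimension and the G-dimension of Auslander and Bridger \cite{AB69}, which detect regular and Gorenstein local rings, are defined by resolutions. The dimensions which detect complete intersections and Cohen-Macaulay rings are usually defined by changing the ring. Avramov, Gasharov, and Peeva \cite{AGP97} say that a finitely generated module $M$ over a local ring $R$ has finite complete intersection dimension (CI-dimension) if there is a diagram $R \to S \gets Q$ of local rings, with $S$ flat over $R$ and equal to the quotient of $Q$ by a regular sequence, such that $\pd_Q(M \otimes_R S)<\infty$. This extends the virtual projective dimension of Avramov \cite{Avr89}, where $S$ is essentially the completion of $R$. Gerko \cite{Ger01} defined the Cohen-Macaulay dimension (CM-dimension) in the same way, using a wider class of surjections $Q \to S$. Flat and injective versions are studied in \cite{SW08,SSY20,SWT21,DFG26}.

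Since the diagram depends on the module, a basic question has remained open since these dimensions were introduced: if two modules in a short exact sequence have finite dimension, does the third? See for instance the discussion of CI-dimension in \cite{SW04,SW08}. The answer was not known even for split sequences, where the question is whether two diagrams can always be replaced by a single one. There is a positive result of this kind due to Hrbek and Le Gros \cite{HLG23}. They introduced the Cohen-Macaulay Hom injective dimension, modelled on the complete intersection Hom injective dimension of Sather-Wagstaff and Totushek \cite{SWT21}. Over a Cohen-Macaulay ring of finite Krull dimension, they identified it with the invariant of Chouinard \cite{Cho76}, and showed that the modules of dimension at most zero form the right-hand class of a cotorsion pair. They asked whether the Chouinard formula, for complexes of finite dimension, holds over every commutative noetherian ring \cite[Question 4.11]{HLG23}.

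We show that finiteness of each of these dimensions can be lost in a direct sum of two modules, and that the Chouinard formula holds in general. We also show that the arbitrary flat extension in the definition of CI-dimension cannot be avoided. As far as we know, no module was previously known to distinguish finiteness of CI-dimension from that of virtual projective dimension, or of the upper CI-dimension of Takahashi \cite{Tak04}.

\begin{theorem}
Let $k$ be a field. Then the following hold:
\begin{itemize}
\item[(i)] \textup{[Theorem~\ref{T:CI}, Corollary~\ref{C:two-of-three}]} There is an artinian Gorenstein local $k$-algebra with two cyclic modules of CI-dimension zero whose direct sum has infinite CI-dimension. More generally, for every simplicial complex $\Delta$ on $\{1,\dots,n\}$ there is such an algebra with cyclic modules $M_1,\dots,M_n$ for which $\bigoplus_{i\in\sigma}M_i$ has finite CI-dimension if and only if $\sigma\in\Delta$.
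\item[(ii)] \textup{[Corollary~\ref{C:vpd}]} There is an artinian Gorenstein local $k$-algebra with a cyclic module of CI-dimension zero whose virtual projective dimension and upper CI-dimension are infinite.
\item[(iii)] \textup{[Theorem~\ref{T:CM}, Corollary~\ref{C:CMinj}]} There is a one-dimensional complete local $k$-algebra with two modules of CM-dimension zero whose direct sum has infinite CM-dimension. The same holds for Cohen-Macaulay Hom injective dimension.
\item[(iv)] \textup{[Theorem~\ref{T:Chouinard}]} Over any commutative noetherian ring, the Cohen-Macaulay Hom injective dimension of a cohomologically bounded complex equals its Chouinard invariant whenever it is finite.
\end{itemize}
\end{theorem}

The modules in (i) and (ii) have the form $R/(a)$, where $(0:a)=(a)$. Avramov, Henriques, and \c{S}ega \cite{AHS13} showed that a quotient by an exact zero divisor can have infinite CI-dimension. In (i) we need an obstruction which vanishes on each summand and survives every flat extension. It comes from a square matrix over $R$ with prescribed row and column products. However the entries are lifted to $Q$, the product of the rows equals the product of the columns, and this forces a polynomial identity in the associated graded ring of $Q \to S$. Part (iii) uses a different obstruction, given by the Auslander-Bridger formula.

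Section~\ref{s:prelim} recalls the definitions. In Section~\ref{s:CI} we construct the algebras carrying these matrices and prove (i). In Section~\ref{s:vpd} we prove (ii), and show that finiteness of virtual projective dimension and of upper CI-dimension does not localize. Sections~\ref{s:CM} and~\ref{s:chouinard} contain the proofs of (iii) and (iv), and depend only on Section~\ref{s:prelim}.

\section{Preliminaries}\label{s:prelim}
All rings are commutative and noetherian. Complexes are indexed cohomologically, $\sup X$ and $\inf X$ refer to the degrees of the nonzero cohomology of $X$, and \emph{bounded} means cohomologically bounded. The residue field at a prime $\pp$ is $k(\pp)$. For a surjection $Q \to S$ we regard $\Spec S$ as a subset of $\Spec Q$. Unless stated otherwise, $(R,\mm,k)$ is local.

\subsection{}\label{ss:CI} A \emph{deformation} is a surjection $Q \to S$ of local rings whose kernel is generated by a regular sequence. A \emph{quasi-deformation} is a diagram $R \to S \gets Q$ consisting of a flat local homomorphism and a deformation. Its \emph{closed fibre} is $S/\mm S$. We call it \emph{adapted} to a finitely generated $R$-module $M$ if $\pd_Q(M\otimes_RS)<\infty$. Following \cite{AGP97}, put
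$$\CIdim_R M=\inf\{\pd_Q(M\otimes_RS)-\pd_QS\},$$
where the infimum runs over all quasi-deformations. If $M\neq0$ and this value is finite, it equals $\depth R-\depth M$ \cite[Theorem 1.4]{AGP97}.

Allowing only regular closed fibres gives the \emph{upper CI-dimension} $\CIup_RM$ of \cite{Tak04}. The \emph{virtual projective dimension} $\vpd_RM$ of \cite{Avr89} is finite precisely when there is an adapted quasi-deformation with $S=\widetilde R$. Here $\widetilde R$ is the completion of $R$ if $k$ is infinite, and the completion of $R[t]_{\mm R[t]}$ otherwise. Thus
$$\vpd_RM<\infty\implies\CIup_RM<\infty\implies\CIdim_RM<\infty.$$

\subsection{}\label{ss:G} We write $\Gdim$ and $\Gid$ for G-dimension and Gorenstein injective dimension, and refer to \cite{Chr00,CFH06} for the following facts. Finiteness of either dimension is preserved by cones and direct summands. Products of Gorenstein injective modules are Gorenstein injective. G-dimension does not increase under localization. If $Z\neq0$ is a bounded complex with finitely generated cohomology and finite G-dimension over a local ring $(Q,\mathfrak n)$, then the Auslander-Bridger formula holds:
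$$\Gdim_QZ=\depth Q-\depth_QZ,\qquad\text{where }\depth_QZ=\inf\RHom_Q(Q/\mathfrak n,Z).$$

\subsection{}\label{ss:CM} A surjection $Q\to S$ of local rings is a \emph{CM-deformation of grade $g$} if $\grade_QS=\Gdim_QS=g$. Every deformation is a CM-deformation. \emph{CM-quasi-deformations} are defined accordingly, and the CM-dimension of \cite{Ger01} is
$$\CMdim_RM=\inf\{\Gdim_Q(M\otimes_RS)-\Gdim_QS\},$$
where the infimum runs over all CM-quasi-deformations. It is nonnegative if $M\neq0$.

Let $R\to S\gets Q$ be a CM-quasi-deformation of grade $g$, and let $\qq\in\Spec S$ lie over $\pp\in\Spec R$. Then $g\le\grade_{Q_\qq}S_\qq\le\Gdim_{Q_\qq}S_\qq\le g$. The Auslander-Bridger formula and flatness therefore give
\begin{equation}\label{E:depth}
\depth Q_\qq=g+\depth S_\qq=g+\depth R_\pp+\depth(S_\qq/\pp S_\qq).
\end{equation}

\subsection{} The \emph{complete intersection Hom injective dimension} \cite{SWT21} and the \emph{Cohen-Macaulay Hom injective dimension} \cite{HLG23} of a bounded complex $X$ are
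\begin{align*}
\CIHomid_RX&=\inf\{\id_Q\RHom_R(S,X)-\pd_QS\},\\
\CMHomid_RX&=\inf\{\Gid_Q\RHom_R(S,X)-\Gdim_QS\}.
\end{align*}
The infima run over quasi-deformations and CM-quasi-deformations, respectively. Over a non-local ring one takes the supremum over the localizations at maximal ideals. Let $E$ be the injective hull of $k$, and put $M^\vee=\Hom_R(M,E)$.

\begin{lemma}\label{L:Matlis}
Let $M$ be a finitely generated $R$-module. For any CM-quasi-deformation $R\to S\gets Q$ we have
\begin{align*}
\id_Q\RHom_R(S,M^\vee)&=\pd_Q(M\otimes_RS),\\
\Gid_Q\RHom_R(S,M^\vee)&=\Gdim_Q(M\otimes_RS).
\end{align*}
In particular, $\CIHomid_RM^\vee=\CIdim_RM$ and $\CMHomid_RM^\vee=\CMdim_RM$.
\end{lemma}
\begin{proof}
The $S$-module $\Hom_R(S,E)$ is injective and has nonzero socle. Hence its injective hull $E'$ over $Q$ is an injective cogenerator, and $\Hom_Q(S,E')\cong\Hom_R(S,E)$. By adjunction,
$$\RHom_R(S,M^\vee)\cong\Hom_R(M\otimes_RS,E)\cong\Hom_Q(M\otimes_RS,E').$$
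The functor $\Hom_Q(-,E')$ turns flat dimension into injective dimension, and Gorenstein flat dimension into Gorenstein injective dimension \cite[\S6.4]{Chr00}. For finitely generated modules, these two flat dimensions are $\pd$ and $\Gdim$.
\end{proof}

\section{Complete intersection dimension of direct sums}\label{s:CI}

\subsection{Matrices with prescribed row and column products}
The following algebra records a binomial relation in the base ring. The last step of its construction is a square-zero extension by a dualizing module. That such extensions are Gorenstein goes back to Fossum \cite{Fos73}.

\begin{prop}\label{P:grid}
Let $B$ be a local ring, let $d\ge2$, and let $p_1,\dots,p_d,q_1,\dots,q_d,\lambda$ be elements of $B$ with
$$p_1\cdots p_d=\lambda\, q_1\cdots q_d.$$
There is a $B$-algebra $A$, finite free as a $B$-module and with Gorenstein closed fibre, which has an augmentation $\varepsilon\colon A\to B$ with nilpotent kernel and elements $y_{ij},u_i,v_j,e$, for $1\le i,j\le d$, such that:
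\begin{enumerate}
\item[(i)] $y_{i1}\cdots y_{id}=p_iu_i$ and $y_{1j}\cdots y_{dj}=q_jv_j$ for all $i,j$,
\item[(ii)] $u_1\cdots u_d=e$ and $v_1\cdots v_d=\lambda e$,
\item[(iii)] $e$ belongs to a $B$-basis of $A$, and $ae=\varepsilon(a)e$ for all $a\in A$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G=\{1,\dots,d\}^2$, and identify subsets of $G$ with their indicator functions in $\mathbb N^G$. Grade the polynomial ring $B[y_{ij},u_i,v_j]$ by $\mathbb N^G$ as follows: the degree of $y_{ij}$ is $\{(i,j)\}$, that of $u_i$ is the $i$-th row of $G$, and that of $v_j$ is the $j$-th column. The relations in (i) are homogeneous. Let $T$ be the quotient by these relations and by all monomials whose degree is not a subset of $G$. Then
$$T=\bigoplus_{W\subseteq G}T_W,\qquad T_\emptyset=B,\qquad T_WT_{W'}=0\ \text{ if }W\cap W'\neq\emptyset.$$

We compute $T_W$. Every row meets every column, so a monomial of degree $W$ cannot involve both some $u_i$ and some $v_j$. For a set $I$ of rows contained in $W$, let $m_I$ be the product of the $u_i$ with $i\in I$ and of the variables $y_{ij}$ in the remaining positions of $W$. Define $m'_J$ in the same way for a set $J$ of columns contained in $W$. The $B$-module $T_W$ is generated by these symbols, with defining relations
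$$m_I=p_i\,m_{I\cup\{i\}},\qquad m'_J=q_j\,m'_{J\cup\{j\}},\qquad m_\emptyset=m'_\emptyset,$$
where $i\notin I$ is a row and $j\notin J$ is a column contained in $W$. Let $u_W$ and $v_W$ be the symbols with the largest $I$ and $J$. Eliminating the other generators gives
\begin{equation}\label{E:TW}
T_W=(Bu_W\oplus Bv_W)/(p_Wu_W-q_Wv_W).
\end{equation}
Here $p_W$ is the product of the $p_i$ over the rows contained in $W$, and $q_W$ is the product of the $q_j$ over the columns contained in $W$. If $W$ contains no row or no column, one of these products is $1$, and so $T_W$ is free of rank one.

Let $\jj$ be the sum of those $T_W$ for which $W$ contains both a row and a column. It is an ideal, and $\jj^2=0$ because any two such sets meet. We have just shown that $\overline T=T/\jj$ is finite free over $B$. By \eqref{E:TW} and the hypothesis $p_G=\lambda q_G$, there is a $B$-linear map $\tau\colon\jj\to B$ with
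$$\tau(u_G)=1,\qquad\tau(v_G)=\lambda,\qquad\tau(T_W)=0\ \text{ for }W\neq G.$$
Put $D=\Hom_B(\overline T,B)$, and define a $T$-linear map $\varphi\colon\jj\to D$ by $\varphi(z)(\overline t)=\tau(tz)$. Since $\jj D=0$, the pairs $(z,-\varphi(z))$ with $z\in\jj$ form an ideal of the trivial extension $T\ltimes D$. Let $A$ be the quotient by this ideal. It is a $T$-algebra, so (i) holds in $A$. There is an exact sequence
\begin{equation}\label{E:ext}
0\to D\to A\to\overline T\to0
\end{equation}
in which $D$ is an ideal of square zero. Hence $A$ is finite free over $B$, and the composite $\varepsilon\colon A\to\overline T\to T_\emptyset=B$ has nilpotent kernel.

Let $e\in D$ be the projection $\overline T\to T_\emptyset$. It satisfies (iii). We have $\varphi(u_G)=e$ and $\varphi(v_G)=\lambda e$, which is (ii).

Finally, tensor \eqref{E:ext} with the residue field $l$ of $B$. The module $D\otimes_Bl$ is the $l$-dual of the local algebra $\overline T\otimes_Bl$, so it is faithful over this algebra and has a simple socle. By faithfulness, it contains the socle of $A\otimes_Bl$. Thus $A\otimes_Bl$ is Gorenstein.
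\end{proof}

Since the kernel of $\varepsilon$ is nilpotent, $A\otimes_BB'$ is local for every $B$-algebra $B'$ which is a local ring.

\subsection{The obstruction}\label{ss:obstruction}
Let $Q\to S$ be a deformation, with kernel $J$ generated by the regular sequence $s_1,\dots,s_c$. The graded ring $\bigoplus_nJ^n/J^{n+1}$ is the polynomial ring $S[t_1,\dots,t_c]$, where $t_j$ is the class of $s_j$. Fix a proper ideal $\af$ of $S$. For $w\in J^n$, let $[w]_n$ denote its class in the degree $n$ part of $(S/\af)[t_1,\dots,t_c]$.

Let $a\in\af$ satisfy $a^2=0$. Choose a lift $\tilde a\in Q$, and define a linear form by $\ell_a=[\tilde a^2]_1$. If $w,w'\in Q$ are arbitrary lifts of elements $au,au'\in S$, then $ww'\in J$ and
\begin{equation}\label{E:pair}
[ww']_1=uu'\,\ell_a.
\end{equation}
To see this, write $w=\tilde a\tilde u+\delta$ and $w'=\tilde a\tilde u'+\delta'$ with $\delta,\delta'\in J$. Then $ww'-\tilde u\tilde u'\tilde a^2$ lies in $\tilde aJ+J^2$. Taking $u=u'=1$ shows that $\ell_a$ does not depend on the lift. In particular, $\ell_0=0$.

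\begin{lemma}\label{L:unit}
Let $a\in\af$ satisfy $(0:_Sa)=(a)$. If $\pd_QS/(a)<\infty$, then some coefficient of $\ell_a$ is a unit.
\end{lemma}
\begin{proof}
Let $l$ be the residue field of $S$. The minimal free resolution of $S/(a)$ over $S$ is $\cdots\xrightarrow{a}S\xrightarrow{a}S$, so $\Ext^i_S(S/(a),l)=l$ for all $i\ge0$. Write $\tilde a^2=\sum_j\alpha_js_j$. By Eisenbud's construction \cite[\S1]{Eis80}, the cohomology operator $\chi_j$ attached to $s_j$ acts on these groups as multiplication by $\alpha_j$. Since $\pd_QS/(a)<\infty$, the graded module $\Ext^*_S(S/(a),l)$ is finitely generated over $S[\chi_1,\dots,\chi_c]$ by Gulliksen's theorem \cite{Gul74}; see \cite[\S9.1]{Avr98}. The operators therefore cannot all act as zero, and so some $\alpha_j$ is a unit.
\end{proof}

\begin{lemma}\label{L:obstruction}
Let $a_1,\dots,a_n,b_1,\dots,b_n\in\af$ be elements of square zero, and put $d=2n$. Suppose that $y_{ij},u_i,v_j\in S$ satisfy the relations of Proposition~\ref{P:grid}(i) for
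$$(p_1,\dots,p_d)=(a_1,a_1,\dots,a_n,a_n),\qquad(q_1,\dots,q_d)=(b_1,b_1,\dots,b_n,b_n).$$
Then the following identity holds in $(S/\af)[t_1,\dots,t_c]$:
$$u_1\cdots u_d\;\ell_{a_1}\cdots\ell_{a_n}=v_1\cdots v_d\;\ell_{b_1}\cdots\ell_{b_n}.$$
\end{lemma}
\begin{proof}
Lift the matrix $(y_{ij})$ to $Q$. Let $w$ be the product of all entries of the lift, and let $w_i$ be the product of the entries of its $i$-th row. By \eqref{E:pair}, we have $w_{2i-1}w_{2i}\in J$ and $[w_{2i-1}w_{2i}]_1=u_{2i-1}u_{2i}\ell_{a_i}$. Thus $w\in J^n$, and $[w]_n$ is the left-hand side. The same computation with columns shows that $[w]_n$ is the right-hand side.
\end{proof}

\subsection{Direct sums}
A \emph{simplicial complex} on $\{1,\dots,n\}$ is a family of subsets which contains $\emptyset$ and is closed under taking subsets.

\begin{theorem}\label{T:CI}
Let $\Lambda$ be a local ring and $\Delta$ a simplicial complex on $\{1,\dots,n\}$. There is a finite free local $\Lambda$-algebra $R$ with Gorenstein closed fibre, and there are $a_1,\dots,a_n\in R$ with $(0:_Ra_i)=(a_i)$, such that for every nonempty $\sigma\subseteq\{1,\dots,n\}$ we have
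$$\CIdim_R\Big(\bigoplus_{i\in\sigma}R/(a_i)\Big)=\begin{cases}0&\text{if }\sigma\in\Delta,\\ \infty&\text{if }\sigma\notin\Delta.\end{cases}$$
In the first case, the module has finite projective dimension over a deformation of $R$ itself.
\end{theorem}
\begin{proof}
Put
$$B=\Lambda[[x_1,\dots,x_n]]\Big/\Big(\prod_{i\in\sigma}x_i^2\ \Big|\ \sigma\notin\Delta\Big).$$
For each $\sigma\notin\Delta$, apply Proposition~\ref{P:grid} with $d=2|\sigma|$, with $p_1,\dots,p_d$ the elements $x_i$ for $i\in\sigma$, each listed twice in succession, and with $q_1=\dots=q_d=\lambda=0$. This gives an algebra $A_\sigma$ and an element $e_\sigma$. Let $A$ be the tensor product over $B$ of all the $A_\sigma$. It is again finite free over $B$, with Gorenstein closed fibre and an augmentation with nilpotent kernel. Each $e_\sigma$ belongs to a $B$-basis of $A$. Set
$$R=A/(x_1^2,\dots,x_n^2),$$
and let $a_i$ be the image of $x_i$. Then $R$ is finite free over $\Lambda[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, with Gorenstein closed fibre. Hence $(0:_Ra_i)=(a_i)$, both $R$ and $R/(a_i)$ are finite free over $\Lambda$, and the closed fibre of $\Lambda\to R$ is Gorenstein.

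Let $\sigma\in\Delta$. No subset of $\sigma$ lies outside $\Delta$, and therefore
$$B/(x_i^2\mid i\notin\sigma)=\Lambda[[x_1,\dots,x_n]]/(x_i^2\mid i\notin\sigma).$$
The ring $Q=A/(x_i^2\mid i\notin\sigma)$ is free over this ring, so $(x_i)_{i\in\sigma}$ is a $Q$-regular sequence. Thus $Q\to Q/(x_i^2\mid i\in\sigma)=R$ is a deformation. For $i\in\sigma$, the module $R/(a_i)$ is the quotient of $Q$ by the regular sequence formed by $x_i$ and the $x_j^2$ with $j\in\sigma\setminus\{i\}$. So $\pd_QR/(a_i)=|\sigma|=\pd_QR$, and the direct sum has CI-dimension zero.

Now let $\sigma\notin\Delta$, and suppose that a quasi-deformation $R\to S\gets Q$ is adapted to $R/(a_i)$ for every $i\in\sigma$. We use \S\ref{ss:obstruction} with $\af=(a_1,\dots,a_n)S$. By flatness, $(0:_Sa_i)=a_iS$. By Lemma~\ref{L:unit}, each $\ell_{a_i}$ with $i\in\sigma$ has a unit coefficient. So does their product, because the polynomial ring over the residue field of $S$ is a domain. On the other hand, Lemma~\ref{L:obstruction} applied to the image of $A_\sigma$ in $S$ gives
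$$e_\sigma\prod_{i\in\sigma}\ell_{a_i}=0\quad\text{in }(S/\af)[t_1,\dots,t_c].$$
Hence $e_\sigma=0$ in $S/\af$. By faithful flatness, $e_\sigma=0$ in $R/(a_1,\dots,a_n)=A\otimes_B\Lambda$. This is impossible, as $e_\sigma$ belongs to a $B$-basis of $A$.
\end{proof}

\begin{cor}\label{C:two-of-three}
For every field $k$ there is an artinian Gorenstein local $k$-algebra $R$ with cyclic modules $M$ and $N$ such that
$$\CIdim_RM=\CIdim_RN=0\qquad\text{and}\qquad\CIdim_R(M\oplus N)=\infty.$$
The same equalities hold for $\CIHomid_R$. Moreover, for each of the three positions in a short exact sequence, there is a sequence in which only the module in that position has infinite CI-dimension.
\end{cor}
\begin{proof}
Apply Theorem~\ref{T:CI} with $\Lambda=k$ and $\Delta=\{\emptyset,\{1\},\{2\}\}$, and put $M=R/(a_1)$ and $N=R/(a_2)$. Since $R$ is self-injective, $(R/(a_i))^\vee\cong(0:_Ra_i)\cong R/(a_i)$. The second claim thus follows from Lemma~\ref{L:Matlis}. For the last one, note that $M\oplus R$ has finite CI-dimension. Now use the split sequence $0\to M\to M\oplus N\to N\to0$ and the two sequences
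$$0\to M\oplus N\to M\oplus R\to N\to0,\qquad0\to N\to M\oplus R\to M\oplus N\to0$$
obtained from $0\to N\to R\to N\to0$.
\end{proof}

\begin{rmk}
By \cite[Corollary 4.14]{HLG23}, the modules with $\CMHomid\le0$ over a Cohen-Macaulay local ring form one half of a cotorsion pair. Corollary~\ref{C:two-of-three} shows that there is no such statement for $\CIHomid$, even over Gorenstein rings.

The same modules also serve for the complete intersection injective dimension of \cite{SW08}, which is defined using $\id_Q(-\otimes_RS)$. Indeed, for $\Lambda=k$ the deformations constructed above are Gorenstein, so $M$ and $N$ have finite dimension in this sense. If $\id_Q((M\oplus N)\otimes_RS)$ were finite, then $Q$ would have a nonzero cyclic module of finite injective dimension. It would then be Gorenstein by \cite[II.5.5]{PS73}, and the quasi-deformation would be adapted to $M\oplus N$.
\end{rmk}

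\section{Virtual projective dimension}\label{s:vpd}
With a nonzero $\lambda$ in Proposition~\ref{P:grid}, we can force the flat extension in an adapted quasi-deformation to extract a square root. If $R$ is a $\Lambda$-algebra with an augmentation $R\to\Lambda$ whose kernel is nilpotent, we identify $\Spec R$ with $\Spec\Lambda$, so that $R_\pp=R\otimes_\Lambda\Lambda_\pp$.

\begin{theorem}\label{T:sqrt}
Let $\Lambda$ be a local ring and $\lambda\in\Lambda$. There is a finite free $\Lambda$-algebra $R$, with Gorenstein closed fibre and an augmentation $R\to\Lambda$ with nilpotent kernel, and there is a nonzero cyclic $R$-module $M$, free over $\Lambda$, such that:
\begin{enumerate}
\item[(i)] If $\Lambda\to\Lambda'$ is a flat local homomorphism and $\lambda$ is a square in $\Lambda'$, then there is a quasi-deformation $R\to R\otimes_\Lambda\Lambda'\gets Q$ adapted to $M$.
\item[(ii)] If $\pp\in\Spec\Lambda$ and $R_\pp\to S\gets Q$ is a quasi-deformation adapted to $M_\pp$, then $\lambda$ is a square in $S\otimes_R\Lambda$.
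\end{enumerate}
In particular, $\CIdim_RM=0$.
\end{theorem}
\begin{proof}
Let $B=\Lambda[[x,z]]/(z^4-\lambda x^4)$, and let $A$ be given by Proposition~\ref{P:grid} with $d=4$, $p_i=z$, and $q_j=x$. Put $R=A/(x^2,z^2)$ and $M=R/(x)$. The ring $R$ is finite free over $\Lambda[x,z]/(x^2,z^2)$ with Gorenstein closed fibre. So $(0:_Rx)=(x)$, and $R$ and $M$ have the properties listed before (i). The augmentation is $\varepsilon$ followed by $x,z\mapsto0$.

$(i)$: Write $\lambda=\mu^2$ in $\Lambda'$. Then $B'=\Lambda'[[x,z]]/(z^2-\mu x^2)$ is a $B$-algebra on which $x$ is regular. Hence $x$ is regular on the local ring $Q=A\otimes_BB'$. We have $Q/(x^2)=R\otimes_\Lambda\Lambda'$ and $Q/(x)=M\otimes_\Lambda\Lambda'$, and the latter module has projective dimension one over $Q$.

$(ii)$: Use \S\ref{ss:obstruction} with $\af=(x,z)S$. Lemma~\ref{L:obstruction} and Proposition~\ref{P:grid}(ii) give
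$$e\,(\ell_z^2-\lambda\ell_x^2)=0\quad\text{in }(S/\af)[t_1,\dots,t_c].$$
By Proposition~\ref{P:grid}(iii), the annihilator of $e$ in $R/(x,z)$ is the kernel of $R/(x,z)\to\Lambda$. By flatness, its annihilator in $S/\af$ is the kernel of $S/\af\to S\otimes_R\Lambda$. Therefore $\ell_z^2=\lambda\ell_x^2$ over $S\otimes_R\Lambda$. By Lemma~\ref{L:unit}, the coefficient $\alpha$ of some $t_j$ in $\ell_x$ is a unit. Let $\beta$ be the coefficient of $t_j$ in $\ell_z$. Comparing the coefficients of $t_j^2$ gives $\lambda=(\beta/\alpha)^2$.

For the last claim, apply (i) to the localization of $\Lambda[\mu]/(\mu^2-\lambda)$ at a maximal ideal, and note that $\depth M=\depth\Lambda=\depth R$.
\end{proof}

Finiteness of CI-dimension is preserved by localization \cite[\S1]{AGP97}. The next result separates it from the other two conditions of \S\ref{ss:CI}, and shows that neither of them has this property.

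\begin{cor}\label{C:vpd}
In each of the following cases there is a Gorenstein local ring $R$ with a cyclic module $M$ as described.
\begin{enumerate}
\item[(i)] $R$ is an artinian algebra over any given field $k$, and $\CIdim_RM=0$, but every quasi-deformation adapted to $M$ has a non-reduced closed fibre. In particular, $\vpd_RM=\CIup_RM=\infty$.
\item[(ii)] $R$ is one-dimensional and essentially of finite type over $\mathbb C$, and $\vpd_RM<\infty$, but $\vpd_{R_\pp}M_\pp=\infty$ for the minimal prime $\pp$.
\item[(iii)] $R$ is one-dimensional and $\vpd_RM<\infty$, but $\CIup_{R_\pp}M_\pp=\infty$ for the minimal prime $\pp$.
\end{enumerate}
\end{cor}
\begin{proof}
We apply Theorem~\ref{T:sqrt} to three Gorenstein rings $\Lambda$.

$(i)$: Let $\Lambda=k[\lambda]/(\lambda^2)$, and let $R\to S\gets Q$ be adapted to $M$. The ring $\Lambda'=S\otimes_R\Lambda$ is faithfully flat over $\Lambda$, and $\Lambda'/\lambda\Lambda'$ is the closed fibre of $R\to S$. We have $\lambda=\mu^2$ for some $\mu\in\Lambda'$. If $\mu\in\lambda\Lambda'$, then $\lambda\in\lambda^2\Lambda'=0$, contrary to faithful flatness. Thus $\mu$ gives a nonzero nilpotent element of the closed fibre.

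$(ii)$: Let $\Lambda=\mathbb C[\lambda]_{(\lambda-1)}$. Then $\lambda$ is a square in $\widehat\Lambda$, and $R\otimes_\Lambda\widehat\Lambda=\widehat R$, so $\vpd_RM<\infty$. The ring $R_\pp$ is artinian with infinite residue field, so it equals $\widetilde{R_\pp}$. Since $\lambda$ is not a square in $\Lambda_\pp=\mathbb C(\lambda)$, we get $\vpd_{R_\pp}M_\pp=\infty$.

$(iii)$: We use the classical construction of a non-excellent discrete valuation ring. Let $k$ be an infinite field of characteristic two, choose $\xi\in tk[[t]]$ transcendental over $k(t)$, and put $w=\xi^2$. Then $V=k[[t]]\cap k(t,w)$ is a discrete valuation ring with completion $k[[t]]$, and $w$ is not a square in its fraction field $k(t,w)$. Let
$$\Lambda=V[\theta]/\big((\theta^2-w)^2\big),\qquad\lambda=\theta^2-w.$$
This ring is local and finite free over $V$. We have $\lambda=(\theta-\xi)^2$ in $\widehat\Lambda$, so $\vpd_RM<\infty$. The maximal ideal of $\Lambda_\pp$ is generated by the nonzero element $\lambda$, whose square is zero. The argument of (i) now shows that every quasi-deformation adapted to $M_\pp$ has a non-reduced closed fibre.
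\end{proof}

\section{Cohen-Macaulay dimension of direct sums}\label{s:CM}
Over a Cohen-Macaulay local ring every finitely generated module has finite CM-dimension \cite{Ger01}. Dimension one is therefore the smallest in which an example can exist.

\subsection{}\label{ss:ring} Let $k$ be a field, and put
$$R=\frac{k[[x_1,x_2,y_1,y_2,z]]}{(x_1,x_2)^2+(y_1,y_2)^2+\big(z(x_1-y_1),\,z(x_2-y_2)\big)}.$$
Let $A_1=k[x_1,x_2]/(x_1,x_2)^2$ and $A_2=k[y_1,y_2]/(y_1,y_2)^2$. The quotient $\overline A$ of $A_1\otimes_kA_2$ by $x_1-y_1$ and $x_2-y_2$ is isomorphic to both $A_1$ and $A_2$. As modules over $A_1\otimes_kA_2$ we have
$$R=(A_1\otimes_kA_2)\oplus z\overline A[[z]].$$
Hence $R$ is flat over $A_1$ and over $A_2$. Its nilradical is $\pp=(x_1,x_2,y_1,y_2)$, and $R/\pp=k[[z]]$. The nonzero element $x_1y_1$ lies in the socle, so $\depth R=0$. Put $\omega_i=\Hom_k(A_i,k)$ and
$$M=k\otimes_{A_1}R=R/(x_1,x_2),\qquad N=\omega_2\otimes_{A_2}R.$$

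\begin{lemma}\label{L:map}
There is a homomorphism $M\to N$ whose kernel is isomorphic to $R/\pp$.
\end{lemma}
\begin{proof}
Let $\eta_0,\eta_1,\eta_2$ be the basis of $\omega_2$ dual to $1,y_1,y_2$, so that $y_i\eta_j=\delta_{ij}\eta_0$. Consider the element $\nu=x_1\eta_2+x_2\eta_1$ of $N$. It is annihilated by $x_1$ and $x_2$, and also $z\nu=zy_1\eta_2+zy_2\eta_1=0$. The elements
$$\nu,\qquad y_1\nu=x_2\eta_0,\qquad y_2\nu=x_1\eta_0$$
are linearly independent in $N/zN=A_1\otimes_k\omega_2$. As $R/(x_1,x_2,z)=A_2$ has length three, the annihilator of $\nu$ is exactly $(x_1,x_2,z)$. So the map $M\to N$ sending $1$ to $\nu$ has kernel $zM$. Since $M=k[[y_1,y_2,z]]/(y_1,y_2)(y_1,y_2,z)$, this kernel is isomorphic to $k[[z]]$.
\end{proof}

\begin{theorem}\label{T:CM}
In the setting of \S\ref{ss:ring} we have
$$\CMdim_RM=\CMdim_RN=0\qquad\text{and}\qquad\CMdim_R(M\oplus N)=\infty.$$
\end{theorem}
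\begin{proof}
Put $C_i=\omega_i\otimes_{A_i}R$. The local ring $Q_i=R\ltimes C_i=(A_i\ltimes\omega_i)\otimes_{A_i}R$ is flat over the artinian Gorenstein ring $A_i\ltimes\omega_i$. Any nonzero finitely generated $A_i$-module $L$ has G-dimension zero over $A_i\ltimes\omega_i$. By flat base change, $L\otimes_{A_i}R$ has G-dimension zero over $Q_i$. Taking $L=A_i$ shows that $Q_i\to R$ is a CM-deformation of grade zero. Taking $L=k$ for $i=1$ and $L=\omega_2$ for $i=2$ gives $\CMdim_RM=\CMdim_RN=0$.

Suppose that $R\to S\gets Q$ is a CM-quasi-deformation of grade $g$ such that both $M\otimes_RS$ and $N\otimes_RS$ have finite G-dimension over $Q$. Let $Z$ be the complex $M\otimes_RS\to N\otimes_RS$ induced by Lemma~\ref{L:map}, placed in degrees $-1$ and $0$. Then $\Gdim_QZ<\infty$ and $H^{-1}(Z)\cong S/\pp S$.

Choose $\qq\in\Spec S$ minimal over $\mm S$, and a minimal prime $\rr$ of $S$ contained in $\qq$. Since $\depth R=0$, formula \eqref{E:depth} gives $\depth Q_\qq=g=\depth Q_\rr$. By flatness, the element $z\in\qq$ is regular on $H^{-1}(Z)$, so $\depth Z_\qq\ge0$. As $\pp$ is nilpotent, $H^{-1}(Z)_\rr$ is nonzero of finite length, so $\depth Z_\rr=-1$. The Auslander-Bridger formula now yields
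$$g+1=\Gdim_{Q_\rr}Z_\rr\le\Gdim_{Q_\qq}Z_\qq\le g,$$
a contradiction.
\end{proof}

\subsection{} Holm and J{\o}rgensen \cite{HJ07} define the Cohen-Macaulay injective dimension $\CMid_RX$ as the infimum of $\Gid_{R\ltimes C}X$ over all semidualizing $R$-modules $C$. Over a local ring one has $\CMHomid_RX\le\CMid_RX$ by \cite[Lemma 4.9]{HLG23}.

\begin{cor}\label{C:CMinj}
In the setting of \S\ref{ss:ring}, both $\CMHomid_R$ and $\CMid_R$ take the value zero on $M^\vee$ and on $N^\vee$, and are infinite on $M^\vee\oplus N^\vee$. In particular, the modules with $\CMHomid_R\le0$ do not form one half of a cotorsion pair.
\end{cor}
\begin{proof}
For $\CMHomid_R$, combine Theorem~\ref{T:CM} with Lemma~\ref{L:Matlis}. The modules $C_i$ in the preceding proof are semidualizing by flat base change. By Lemma~\ref{L:Matlis}, $M^\vee$ and $N^\vee$ are Gorenstein injective over $R\ltimes C_1$ and $R\ltimes C_2$, respectively. The claim for $\CMid_R$ now follows from the inequality above.
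\end{proof}

All rings in our examples have nilpotent elements, and we leave the following open.

\begin{quest}
Is finiteness of CI-dimension, or of CM-dimension, preserved by finite direct sums over normal local domains?
\end{quest}

\section{The Chouinard formula}\label{s:chouinard}
In this section we show that all CM-quasi-deformations which give a finite value in the definition of $\CMHomid$ give the same one, namely the Chouinard invariant. The difficulty is that $\RHom_R(S,-)$ does not commute with localization. We therefore pass through a second invariant, defined by colocalization.

\subsection{} For a complex $X$ over a ring $R$ and a prime $\pp$, put $X^\pp=\RHom_R(R_\pp,X)$ and
$$\ch_R(\pp,X)=\depth R_\pp+\sup(k(\pp)\lotimes_RX).$$
The \emph{Chouinard invariant} and its colocal version are
$$\CH_RX=\sup_\pp\ch_R(\pp,X),\qquad\coCH_RX=\sup_\pp\ch_R(\pp,X^\pp).$$
For a multiplicative subset $U$ of $R$, define $\Lsf_UX=\RHom_R([R\to U^{-1}R],X)$, where the two-term complex sits in degrees $0$ and $1$. There is a triangle
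\begin{equation}\label{E:triangle}
\RHom_R(U^{-1}R,X)\to X\to\Lsf_UX\xrightarrow{+}.
\end{equation}
We write $\Lsf_\pp$ when $U=R\setminus\pp$.

\subsection{}\label{ss:facts} Let $R$ be local and $X$ a bounded complex. We use three known results.
\begin{enumerate}
\item[(a)] A flat module $F$ has projective dimension at most $\dim R$ \cite[Seconde partie, \S3.2]{RG71}. Thus $\RHom_R(F,X)$ and $\Lsf_UX$ are bounded, with supremum at most $\sup X+\dim R$.
\item[(b)] Let $K(\af)$ be the Koszul complex on a generating sequence of an ideal $\af$, placed in nonpositive degrees. Then $\sup(K(\af)\otimes_RX)=\sup(R/\af\lotimes_RX)$ \cite[\S4]{FI03}.
\item[(c)] If $\Gid_RX<\infty$, then $\Gid_RX=\CH_RX$. This is due to Christensen and Sather-Wagstaff \cite[Theorem C and \S2]{CS10}.
\end{enumerate}

\begin{lemma}\label{L:coCh}
Let $R$ be local and $X$ a bounded complex.
\begin{enumerate}
\item[(i)] If $F$ is a flat $R$-module, then $\coCH_R\RHom_R(F,X)\le\coCH_RX$.
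\item[(ii)] If $R\to S\gets Q$ is a CM-quasi-deformation of grade $g$, then
$$\coCH_Q\RHom_R(S,X)=\coCH_RX+g.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pp\in\Spec R$ and put $V=k(\pp)\lotimes_RX^\pp$. A flat $R_\pp$-module $F'$ has finite projective dimension, and $\RHom_R(F',X)\cong\RHom_{R_\pp}(F',X^\pp)$. Tensor evaluation over $R_\pp$, followed by adjunction, gives a natural isomorphism
\begin{equation}\label{E:eval}
k(\pp)\lotimes_R\RHom_R(F',X)\cong\Hom_{k(\pp)}(F'\otimes_Rk(\pp),V).
\end{equation}

$(i)$: Take $F'=F_\pp$, and use that $\RHom_R(F,X)^\pp\cong\RHom_R(F_\pp,X)$.

$(ii)$: Put $N=\RHom_R(S,X)$. For $\qq\in\Spec Q$ we have $N^\qq\cong\RHom_R(S_\qq,X)$, which vanishes unless $\qq\in\Spec S$. So let $\qq\in\Spec S$ lie over $\pp$, and put $\overline S=S_\qq/\pp S_\qq$ and $K=K(\qq)$. The cohomology of $K\otimes_QN^\qq$ consists of vector spaces over $k(\qq)$, and so over $k(\pp)$. Hence its supremum is unchanged by $k(\pp)\lotimes_R-$. For $F'=S_\qq$ the isomorphism \eqref{E:eval} is $S$-linear, and together with \S\ref{ss:facts}(b) it gives
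\begin{align*}
\sup(k(\qq)\lotimes_QN^\qq)&=\sup\big(K\otimes_Q\Hom_{k(\pp)}(\overline S,V)\big)\\
&=\sup\Hom_{k(\pp)}(\Hom_Q(K,\overline S),V)=\sup V-\depth\overline S.
\end{align*}
By \eqref{E:depth}, this says that $\ch_Q(\qq,N^\qq)=\ch_R(\pp,X^\pp)+g$. The claim follows, since $\Spec S\to\Spec R$ is surjective.
\end{proof}

\begin{lemma}\label{L:bounds}
Let $Q$ be a local ring and $N$ a bounded complex with $\Gid_QN\le m$ for an integer $m$. Let $U$ be a multiplicative subset, $\af$ an ideal, and $h$ an integer such that $\depth Q_\qq\ge h$ for all primes $\qq\supseteq\af$ disjoint from $U$. Then for $K=U^{-1}K(\af)$ we have
$$\sup(K\otimes_QN)\le m-h\qquad\text{and}\qquad\sup(K\otimes_Q\Lsf_UN)\le m-h-1.$$
\end{lemma}
\begin{proof}
The complex $N$ is isomorphic in the derived category to a finite complex of Gorenstein injective modules in degrees at most $m$. We may thus assume that $N$ is a Gorenstein injective module and $m=0$. For every $r$ there is then an exact sequence $0\to N_r\to I_{r-1}\to\dots\to I_0\to N\to0$ with each $I_j$ injective. By \S\ref{ss:facts}(a), both functors in question send $N_r[r]$ to a complex with supremum at most $\dim Q-r$. Taking $r$ large, we may assume that $N=I$ is injective.

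The dual $K^*=\Hom_{U^{-1}Q}(K,U^{-1}Q)$ has no cohomology in degrees below $h$, and $U^{-1}I$ is injective over $U^{-1}Q$. Since $K\otimes_QI\cong\Hom_{U^{-1}Q}(K^*,U^{-1}I)$, the first inequality follows.

For the second, use the structure theory of injective modules to write $I=I'\oplus I''$, where $U$ acts invertibly on $I'$ and $U^{-1}I''=0$. By \eqref{E:triangle}, we have $\Lsf_UI'=0$ and $U^{-1}\Lsf_UI''\cong\Hom_Q(U^{-1}Q,I'')[1]$. Now apply the first inequality to the injective module $\Hom_Q(U^{-1}Q,I'')$.
\end{proof}

\begin{cor}\label{C:Gid}
If $Q$ is local and $N$ is a bounded complex with $\Gid_QN<\infty$, then $\Gid_QN=\coCH_QN$.
\end{cor}
\begin{proof}
We may assume $N\neq0$. Put $m=\Gid_QN$. Lemma~\ref{L:bounds} with $\af=\qq$ and $U=Q\setminus\qq$ gives $\ch_Q(\qq,N)\le m$ and $\ch_Q(\qq,\Lsf_\qq N)\le m-1$ for every prime $\qq$. By \eqref{E:triangle}, we get $\ch_Q(\qq,N^\qq)\le m$, with equality whenever $\ch_Q(\qq,N)=m$. Such a prime exists by \S\ref{ss:facts}(c).
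\end{proof}

The following theorem answers \cite[Question 4.11]{HLG23}. It was proved there when $R$ is Cohen-Macaulay, and when $R$ is local and $\CMid_RX<\infty$.

\begin{theorem}\label{T:Chouinard}
Let $R$ be a commutative noetherian ring and $X$ a bounded complex. If $\CMHomid_RX<\infty$, then $\CMHomid_RX=\CH_RX$.
\end{theorem}
\begin{proof}
Both sides are suprema over the localizations at maximal ideals, so we may assume that $R$ is local. Fix a CM-quasi-deformation $R\to S\gets Q$ of grade $g$. Let $\Dcal$ be the class of bounded complexes $X$ with $\Gid_Q\RHom_R(S,X)<\infty$. By \S\ref{ss:G}, it is closed under shifts, cones, direct summands, and arbitrary powers. By \S\ref{ss:facts}(a), it is then closed under $\RHom_R(F,-)$ for flat $F$, and so under each $\Lsf_\pp$. Corollary~\ref{C:Gid} and Lemma~\ref{L:coCh}(ii) give
\begin{equation}\label{E:value}
\Gid_Q\RHom_R(S,X)-g=\coCH_RX\qquad\text{for all }X\in\Dcal.
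\end{equation}
It is therefore enough to show that $\CH_R$ and $\coCH_R$ agree on $\Dcal$.

We claim first that if $X\in\Dcal$ and $\coCH_RX\le m$ for an integer $m$, then
\begin{equation}\label{E:claim}
\ch_R(\pp,X)\le m\quad\text{and}\quad\ch_R(\pp,\Lsf_\pp X)\le m-1\qquad\text{for all }\pp\in\Spec R.
\end{equation}
Since $R\to S$ is faithfully flat, the modules $F_i=(S/R)^{\otimes i}$ for $i\ge0$ are flat, and there are exact sequences $0\to F_i\to S\otimes_RF_i\to F_{i+1}\to0$. Put $X_i=\RHom_R(F_i,X)$ and $N_i=\RHom_R(S,X_i)$. Then $X_0=X$, and we have triangles
\begin{equation}\label{E:descent}
X_{i+1}\to N_i\to X_i\xrightarrow{+}.
\end{equation}
Each $X_i$ lies in $\Dcal$, so $\Gid_QN_i\le m+g$ by Lemma~\ref{L:coCh}(i) and \eqref{E:value}.

Let $\af\subseteq Q$ be the preimage of $\pp S$, and let $U\subseteq Q$ be the preimage of the image of $R\setminus\pp$ in $S$. The primes containing $\af$ and disjoint from $U$ are the primes of $S$ lying over $\pp$. By \eqref{E:depth}, Lemma~\ref{L:bounds} applies with $h=g+\depth R_\pp$. For any bounded $S$-complex $N$ we have $\Lsf_UN\cong\Lsf_\pp N$ by adjunction. By \S\ref{ss:facts}(b) over $S$ and flatness, we also have
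$$\sup(U^{-1}K(\af)\otimes_QN)=\sup(S/\pp S\lotimes_SN_\pp)=\sup(k(\pp)\lotimes_RN).$$
Thus the lemma gives $\ch_R(\pp,N_i)\le m$ and $\ch_R(\pp,\Lsf_\pp N_i)\le m-1$. Iterating \eqref{E:descent}, we obtain for every $r\ge1$ that
\begin{align*}
\ch_R(\pp,X)&\le\max\{m,\ \ch_R(\pp,X_r)-r\},\\
\ch_R(\pp,\Lsf_\pp X)&\le\max\{m-1,\ \ch_R(\pp,\Lsf_\pp X_r)-r\}.
\end{align*}
By \S\ref{ss:facts}(a), the suprema of $X_r$ and $\Lsf_\pp X_r$ are bounded above independently of $r$. Letting $r$ grow proves \eqref{E:claim}. In particular, $\CH_RX\le\coCH_RX$.

For the reverse inequality we may assume that $m=\coCH_RX$ is an integer. Choose $\pp$ maximal among the primes with $\ch_R(\pp,X^\pp)=m$. Put $Y=K(\pp)\otimes_RX$ and $Z=\Lsf_\pp Y$; both lie in $\Dcal$. For $\rr\supseteq\pp$ the complex $K(\pp)\otimes_Rk(\rr)$ has zero differential, and so
$$\ch_R(\rr,Y)=\ch_R(\rr,X)\qquad\text{and}\qquad\ch_R(\rr,Y^\rr)=\ch_R(\rr,X^\rr).$$
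We check that $\coCH_RZ\le m-1$. If $\rr\not\supseteq\pp$, then $Z^\rr\cong K(\pp)\otimes_R(\Lsf_\pp X)^\rr=0$. Next, $Z^\pp=0$ by \eqref{E:triangle}. Finally, let $\rr\supsetneq\pp$. Then $(Y^\pp)^\rr\cong Y^\pp$ is a complex of $R_\pp$-modules, so it is annihilated by $k(\rr)\lotimes_R-$. Hence $\ch_R(\rr,Z^\rr)=\ch_R(\rr,Y^\rr)\le m-1$ by the choice of $\pp$.

Since $Z^\pp=0$, we have $Z\cong\Lsf_\pp Z$. Applying \eqref{E:claim} to $Z$ thus gives $\ch_R(\pp,Z)\le m-2$. The triangle $Z[-1]\to Y^\pp\to Y\xrightarrow{+}$ now yields
$$m=\ch_R(\pp,Y^\pp)\le\max\{m-1,\ \ch_R(\pp,Y)\}.$$
Therefore $\CH_RX\ge\ch_R(\pp,X)=\ch_R(\pp,Y)\ge m$.
\end{proof}

\end{document}
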